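\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Xo}{\mathring{X}}
\newcommand{\Pio}{\mathring{\Pi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{F\ell}
\newcommand{\Project}{\mathrm{Project}}
\newcommand{\defn}[1]{{\bf #1}}
\DeclareMathOperator{\Bound}{Bound}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{Positroid varieties: relations and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson, Lam and Speyer proved that the positroid varieties in the
Grassmannian are exactly the projections of the Richardson varieties in the
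flag manifold. We give a short proof by Gaussian elimination.

A flag in an open Richardson variety has two echelon bases. Once matched with
each other, they give linear relations among cyclically consecutive columns,
and the bounded affine permutation records where those relations begin and
end. The same bases identify the fibers of the projection over any two points
of a stratum, which takes care of arbitrary Richardson varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction, and statement of the theorem}

\subsection{Two decompositions of the Grassmannian}

Our subject is the agreement between two ways of cutting up the Grassmannian
$\Gr(k,n)$ of $k$-planes in $\C^n$:
\begin{itemize}
\item Following Postnikov \cite{Pos}, intersect $n$ Schubert cells, one for
  each cyclic rotation of the coordinates. The nonempty intersections are the
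  \defn{open positroid varieties} $\Pio_f$, and their closures $\Pi_f$ are the
  \defn{positroid varieties}. The label $f$ is a bounded affine permutation.
\item Following Lusztig \cite{Lus} and Rietsch \cite{Rie}, take the images of
  suitable open Richardson varieties $\Xo_u^w$ under the projection
  $\pi:\Fl(n)\to\Gr(k,n)$.
\end{itemize}
The first makes the cyclic symmetry visible, while the second gives access to
the geometry. Knutson, Lam and Speyer proved that they agree
\cite[Theorem 5.9]{KLS}, and their results on the singularities, equations and
cohomology classes of positroid varieties rest on this. We reprove that
theorem in full. The notation is recalled in \S\ref{sec:comb} and
\S\ref{sec:background}.

\begin{thm*}[Theorem \ref{thm:main}]
The open positroid varieties are Lusztig's strata, and
$\pi(\Xo_u^w)=\Pio_{f_{u,w}}$ whenever $u\le_k w$. Each $\Pio_f$ is smooth and
irreducible of codimension $\ell(f)$. Every Richardson variety $X_u^w$ projects
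onto a positroid variety, and each positroid variety is obtained from exactly
one $X_u^w$ with $w$ Grassmannian.
\end{thm*}

The proof uses one construction, a pair of matched echelon bases that we call a
\emph{$(u,w)$-frame} of a $k$-plane, and three observations about it:
\begin{itemize}
\item if $u\le_k w$, then one pass of elimination turns a flag in $\Xo_u^w$
  into a frame (Lemma \ref{lem:exist});
\item a frame provides, for each $c$, a relation among the columns running
  from $c$ to $f_{u,w}(c)$, and so determines the stratum
  (Lemma \ref{lem:stratum});
\item two frames of the same type differ by an upper and a lower triangular
  matrix, which act in the same way on the fiber of $\pi$
  (Lemma \ref{lem:transport}).
\end{itemize}
Beyond linear algebra and the basics of Bruhat order, we use only the two
classical facts (S1) and (S2) of \S\ref{ssec:richardson}. No result about
positroids or projected Richardson varieties is assumed, not even that the
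strata are indexed by bounded affine permutations.

\subsection{Earlier proofs, and related ideas}

The argument in \cite{KLS} has four parts. It reduces to Grassmannian $w$,
using an equivalence relation on $k$-Bruhat intervals and a
$\mathbb P^1$-bundle argument \cite[Lemmas 2.4 and 3.1]{KLS2}. It then lifts a
$k$-plane to a ``closest flag'' and locates the special entries of its cyclic
rank matrix, by dimension counts in two cases. The codimension comes from an
isomorphism of graded posets \cite[Theorem 3.16]{KLS}, which uses \cite{Wil}.
Finally, arbitrary Richardson varieties are handled by an induction with
Demazure products \cite[Proposition 3.3]{KLS2}. Here Lemma \ref{lem:transport}
replaces both the first and the last part, Lemmas \ref{lem:exist} and
\ref{lem:stratum} replace the second, and a count of inversions replaces the
third.

The appearance of affine permutations has also been explained through loop
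groups. Snider \cite{Sni} matches the positroid stratification of each affine
patch with the Bruhat decomposition of a cell in the affine flag manifold. He
and Lam \cite[\S3]{HL} start from the Lusztig--Rietsch decomposition of any
$G/P$, and compare it with the $B\times B^-$-orbits on a homogeneous space
$Z_J$ and with Birkhoff double cosets. For a survey of the subject see
\cite{Spe}.

\begin{remark}
Several of our ingredients have antecedents. The affine permutation $f_{u,w}$
is from \cite{KLS}, and the description of the strata by pivots is from
\cite{Pos,KLS}. What we call compatibility is one of the two conditions in
Bergeron and Sottile's criterion for $k$-Bruhat order \cite[Theorem A]{BS}.
Bases of a subspace whose vectors have distinct beginnings and distinct ends
are the minimal-span bases of coding theory \cite{KS}, with a cyclic version in
\cite{KV}; compare also the rank varieties of \cite{BC}. Muller \cite{Mul}
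reads juggling patterns from the shapes of linear recurrences, in the spirit of
Lemma \ref{lem:stratum}. The two triangular matrices in
Lemma \ref{lem:transport} are a concrete form of He and Lam's observation that
a projected Richardson stratum lies in one $B\times B^-$-orbit. Our
contribution is to derive the whole theorem directly from frames.
\end{remark}

\section{Some combinatorics of permutations}\label{sec:comb}

Throughout, $0\le k\le n$. We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and
call $[k]$ and $[k+1,n]$ the two \defn{blocks}.

\subsection{Bruhat order and compatible pairs}

The length $\ell(w)$ of $w\in S_n$ counts its inversions. In \defn{Bruhat
order}, $u\le w$ means that $\#(u([i])\cap[j])\ge\#(w([i])\cap[j])$ for all
$i,j$. The \defn{$k$-Bruhat order} $\le_k$ is generated by the Bruhat covers
$u\lessdot w$ with $u([k])\ne w([k])$. A permutation is \defn{Grassmannian} if
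it increases on each block, and \defn{anti-Grassmannian} if it decreases on
each block.

Call a pair $(u,w)$ \defn{compatible} if, for $i<j$ in the same block,
\[
u(i)<u(j)\quad\Longrightarrow\quad w(i)<w(j).
\]

\begin{lem}\label{lem:compatible}
The pair $(u,w)$ is compatible if $w$ is Grassmannian, if $u$ is
anti-Grassmannian, or if $u\le_k w$.
\end{lem}

\begin{proof}
The first two cases are immediate. Compatibility is transitive, so in the third
we may assume that $u\lessdot w$. Then $w$ is obtained by exchanging two
entries $u(p)<u(q)$ with $p\le k<q$, and no $r$ between $p$ and $q$ has
$u(p)<u(r)<u(q)$. A new inversion within a block would be $(p,r)$ or $(r,q)$
for just such an $r$.
\end{proof}

\subsection{Affine permutations and their states}

An \defn{affine permutation} is a bijection $f:\Z\to\Z$ with $f(c+n)=f(c)+n$.
Its length $\ell(f)$ counts the pairs $c<d$ with $f(c)>f(d)$, up to
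simultaneous translation by multiples of $n$. The set $\Bound(k,n)$ of
\defn{bounded affine permutations} consists of those $f$ with
$c\le f(c)\le c+n$ for all $c$ and $\sum_{c\in[n]}(f(c)-c)=kn$.

For $a\in\Z$, define the \defn{state}
\[
I_a(f)=\{f(c) : c<a\le f(c)\}.
\]
For a juggler, these are the landing times of the balls in the air just before
time $a$. If $f(c)\ge c$ for all $c$, then
\begin{equation}\label{eq:states}
I_a(f)\sqcup\{f(a)\}=\{f(c): c\le a\le f(c)\}=I_{a+1}(f)\sqcup\{a\}.
\end{equation}
So the states of such an $f$ all have the same size, and together they
determine $f$.

\subsection{From pairs to affine permutations}

For $u,w\in S_n$, let $f_{u,w}$ be the affine permutation given by
\[
f_{u,w}(w(i))=\begin{cases}u(i)+n&\text{if } i\le k,\\
u(i)&\text{if } i>k.\end{cases}
\]
In \cite{KLS} this is written $u\,t_{\omega_k}w^{-1}$.

\begin{lem}\label{lem:orbit}
Let $f\in\Bound(k,n)$. The pairs with $f_{u,w}=f$ form a single orbit
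$\{(uz,wz):z\in S_k\times S_{n-k}\}$, and each satisfies $u\le w$. In
particular, exactly one of them has $w$ Grassmannian, and exactly one has $u$
anti-Grassmannian.
\end{lem}

\begin{proof}
We have $f([n])\subseteq[2n]$, and $f$ permutes the residues modulo $n$, so the
condition on the sum says that $A=\{c\in[n]:f(c)>n\}$ has $k$ elements. Now
$f_{u,w}=f$ exactly when $w([k])=A$ and $u(i)\equiv f(w(i))\pmod n$ for all
$i$. This describes one orbit. Boundedness gives $u(i)\le w(i)$ for $i\le k$,
and $u(i)\ge w(i)$ for $i>k$. The former imply the inequalities defining
$u\le w$ for $i\le k$, and the latter imply them for $i>k$, on passing to the
complements of $u([i])$ and $w([i])$.
\end{proof}

\begin{lem}\label{lem:length}
If $(u,w)$ is compatible, then $\ell(f_{u,w})=k(n-k)+\ell(u)-\ell(w)$.
\end{lem}

\begin{proof}
Put $f=f_{u,w}$. Positions congruent modulo $n$ are never inverted, and any
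other pair of positions has a unique translate $\{w(i),\,w(j)+mn\}$ with $i<j$
and $m\in\Z$. Fix $i<j$, and let $\alpha,\beta,\delta\in\{0,1\}$ be the
indicators of $w(i)>w(j)$, of $u(i)>u(j)$, and of $i\le k<j$. Then
\[
w(j)+mn>w(i)\iff m\ge\alpha,\qquad
f(w(j)+mn)>f(w(i))\iff m\ge\beta+\delta .
\]
Compatibility says that $\alpha\le\beta+\delta$. So exactly
$\delta+\beta-\alpha$ values of $m$ give inversions. Now sum over $i<j$.
\end{proof}

\section{Background on Richardson and positroid varieties}
\label{sec:background}

Points of $\Gr(k,n)$ and $\Fl(n)$ are subspaces and flags of row vectors, and
$\pi(G_\bullet)=G_k$. For $S\subseteq[n]$, we write $\Project_S$ for the
projection to the coordinates in $S$.

\subsection{Richardson varieties}\label{ssec:richardson}

The flag manifold is partitioned by the \defn{Schubert cells}, and again by the
\defn{opposite Schubert cells}:
\begin{align*}
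\Xo_u&=\{G_\bullet:\dim\Project_{[j]}(G_i)=\#(u([i])\cap[j])
  \text{ for all } i,j\},\\
\Xo^w&=\{G_\bullet:\dim\Project_{[j,n]}(G_i)=\#(w([i])\cap[j,n])
  \text{ for all } i,j\}.
\end{align*}
Their closures are $X_u$ and $X^w$. Set $\Xo_u^w=\Xo_u\cap\Xo^w$ and
$X_u^w=X_u\cap X^w$. For $u\le w$ these are the open and closed
\defn{Richardson varieties}. We use the following classical facts; for the
first see \cite{Deo,Ric}, or the accounts in \cite[\S1.3]{Bri} and
\cite[\S1.5]{Spe}. The second is reduced echelon form.
\begin{enumerate}
\item[(S1)] $\Xo_u^w$ is nonempty if and only if $u\le w$. It is then smooth
  and irreducible of dimension $\ell(w)-\ell(u)$, with closure
  $X_u^w=\coprod_{u\le u'\le w'\le w}\Xo_{u'}^{w'}$.
\item[(S2)] For $w$ Grassmannian, $\pi$ maps $\Xo^w$ isomorphically onto an
  opposite Schubert cell of $\Gr(k,n)$, and these cells partition $\Gr(k,n)$.
\end{enumerate}

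It will be convenient to describe the cells by annihilators. For a space $W$ of
row vectors, let $W^\perp$ be the space of column vectors that it kills. A
nonzero vector \defn{begins} at the position of its first nonzero entry, and
\defn{ends} at the position of its last. A basis $x_1,\ldots,x_n$ of column
vectors is \defn{adapted} to $G_\bullet$ if
$G_i^\perp=\Span(x_{i+1},\ldots,x_n)$ for all $i$.

\begin{lem}\label{lem:echelon}
A flag lies in $\Xo_u$ if and only if it has an adapted basis $(x_i)$ with
$x_i$ ending at $u(i)$. It lies in $\Xo^w$ if and only if it has an adapted
basis $(y_i)$ with $y_i$ beginning at $w(i)$.
\end{lem}

\begin{proof}
The vectors of $G_i^\perp$ supported on $[j]$ form a space of dimension
$j-\dim\Project_{[j]}(G_i)$. So $G_\bullet\in\Xo_u$ if and only if, for each
$i$, the set of ends of nonzero vectors of $G_i^\perp$ is $u([i+1,n])$. If this
holds, choose $x_i\in G_{i-1}^\perp$ ending at $u(i)$. Vectors with distinct
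ends are independent, and a nonzero combination of them ends where one of them
does. This shows both that $(x_i)$ is an adapted basis and that the converse
holds. For $\Xo^w$, reverse the coordinates.
\end{proof}

\subsection{Positroid varieties}

Write $V\in\Gr(k,n)$ as the row span of a $k\times n$ matrix, and extend its
columns $v_1,\ldots,v_n$ periodically by $v_{j+n}=v_j$. Thus $V^\perp$ is the
space of linear relations among $v_1,\ldots,v_n$. For $a\in\Z$, the set of
\defn{pivots}
\[
I_a(V)=\{b\ge a: v_b\notin\Span(v_a,\ldots,v_{b-1})\}
\]
is a $k$-element subset of $[a,a+n-1]$. It names the Schubert cell containing
$V$ when the coordinates are read cyclically from $a$. So the open positroid
varieties are the nonempty sets obtained by prescribing every $I_a(V)$. For
$f\in\Bound(k,n)$, put
\[
\Pio_f=\{V: I_a(V)=I_a(f)\text{ for all }a\},\qquad \Pi_f=\overline{\Pio_f}.
\]
This is the labeling of \cite{KLS}, where the juggling state $J_a$ is
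$I_a(f)-(a-1)$ and the cyclic rank $r_{ab}$, for $a\le b$, is
$\#(I_a(f)\cap[a,b])$. The sets $\Pio_f$ are locally closed, and are disjoint
by \eqref{eq:states}. That they are nonempty and cover $\Gr(k,n)$ will come out
of the proof.

\section{Frames and projected Richardson varieties}\label{sec:frames}

Let $V\in\Gr(k,n)$ and $u,w\in S_n$. A \defn{$(u,w)$-frame} of $V$ consists of
column vectors $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ such that
\begin{enumerate}
\item[(F1)] $x_i$ ends at $u(i)$, and $y_i$ begins at $w(i)$;
\item[(F2)] $x_i=y_i\in V^\perp$ for $i>k$, and $x_i-y_i\in V^\perp$ for
  $i\le k$.
\end{enumerate}
By (F1) each list is a basis of $\C^n$, so by (F2) their common last $n-k$
vectors are a basis of $V^\perp$. Reindexing by $z\in S_k\times S_{n-k}$ turns
a $(u,w)$-frame into a $(uz,wz)$-frame.

\subsection{From flags to frames}

\begin{lem}\label{lem:exist}
If $(u,w)$ is compatible and $G_\bullet\in\Xo_u^w$, then $V=G_k$ has a
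$(u,w)$-frame.
\end{lem}

\begin{proof}
Lemma \ref{lem:echelon} gives adapted bases $(x_i)$ and $(y_i)$ satisfying
(F1). Being adapted, they have $x_i,y_i\in V^\perp$ for $i>k$. We arrange (F2)
for $i=n,n-1,\ldots,1$ in turn. At step $i$, let $\equiv$ denote equality if
$i>k$, and congruence modulo $V^\perp$ if $i\le k$.

Both $x_i$ and $y_i$ span the line $G_{i-1}^\perp/G_i^\perp$. After rescaling
$y_i$, we therefore have $x_i-y_i\equiv\sum_j\lambda_jx_j$, where $j$ runs over
the indices greater than $i$ in the block of $i$. For these $j$ we already have
$x_j\equiv y_j$, so
\[
x_i-\sum_{u(j)<u(i)}\lambda_jx_j\ \equiv\ y_i+\sum_{u(j)>u(i)}\lambda_jy_j .
\]
The left side ends at $u(i)$. By compatibility, each $j$ on the right has
$w(j)>w(i)$, so the right side begins at $w(i)$. Take the two sides as the new
$x_i$ and $y_i$. Both bases remain adapted.
\end{proof}

\subsection{From frames to juggling patterns}

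\begin{lem}\label{lem:stratum}
If $V$ has a $(u,w)$-frame, then $f=f_{u,w}$ lies in $\Bound(k,n)$ and
$V\in\Pio_f$.
\end{lem}

\begin{proof}
For $i>k$, the vector $x_i=y_i$ is a relation among $v_1,\ldots,v_n$ that
begins at $w(i)$ and ends at $u(i)$. For $i\le k$, the concatenation
$(y_i,-x_i)$ is a relation among $v_1,\ldots,v_{2n}$ that begins at $w(i)$ and
ends at $u(i)+n$. By periodicity,
\begin{center}
\emph{for every $c\in\Z$, some relation among the columns begins at $c$ and
ends at $f(c)$.}
\end{center}
In particular $f(c)\ge c$. Since $I_1(f)=u([k])$, every state of $f$ has $k$
elements, by \eqref{eq:states}.

Suppose that $b\ge a$ and $b\notin I_a(f)$. Then $b=f(c)$ with $c\ge a$, and
the relation from $c$ to $b$ shows that $b\notin I_a(V)$. So
$I_a(V)\subseteq I_a(f)$, and equality holds because both sets have $k$
elements. Lastly, $f(a)\in\{a\}\cup I_{a+1}(V)\subseteq[a,a+n]$ by
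\eqref{eq:states}, and $\sum_{c\in[n]}(f(c)-c)=kn$ by the definition of
$f_{u,w}$.
\end{proof}

\subsection{Comparing the fibers of $\pi$}

\begin{lem}\label{lem:transport}
Suppose that $V$ and $V'$ both have $(u,w)$-frames. For any $u',w'\in S_n$, if
$V\in\pi(\Xo_{u'}^{w'})$ then $V'\in\pi(\Xo_{u'}^{w'})$.
\end{lem}

\begin{proof}
Call the frames $(x_i,y_i)$ and $(x_i',y_i')$, and define invertible matrices
by $g_+x_i=x'_i$ and $g_-y_i=y'_i$. By (F1), $g_+$ preserves where each vector
ends, and $g_-$ preserves where each vector begins. By (F2), the two matrices
restrict to the same isomorphism $V^\perp\to (V')^\perp$, and induce the same
isomorphism $\C^n/V^\perp\to\C^n/(V')^\perp$.

Let $G_\bullet\in\Xo_{u'}^{w'}$ have $G_k=V$. Each $G_i^\perp$ contains or is
contained in $V^\perp$, so $g_+G_i^\perp=g_-G_i^\perp$. These spaces are the
annihilators of a flag $G'_\bullet$ with $G'_k=V'$. Apply $g_+$ to the first
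basis that Lemma \ref{lem:echelon} provides for $G_\bullet$, and $g_-$ to the
second. The resulting bases show that $G'_\bullet\in\Xo_{u'}$ and
$G'_\bullet\in\Xo^{w'}$.
\end{proof}

\subsection{The two stratifications agree}

\defn{Lusztig's strata} are the sets $\pi(\Xo_u^{wz})$, where $u$ is
anti-Grassmannian, $w$ is Grassmannian, $z\in S_k\times S_{n-k}$, and
$u\le wz$. Since each permutation factors uniquely as $wz$, they are the
projections of the open Richardson varieties with anti-Grassmannian lower
index.

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item Let $u\le w$ be a compatible pair; for instance, let $u\le_k w$. Then
  $f=f_{u,w}$ lies in $\Bound(k,n)$, and $\pi(\Xo_u^w)=\Pio_f$ and
  $\pi(X_u^w)=\Pi_f$.
\item For every $f\in\Bound(k,n)$, both $\Pio_f$ and $\Pi_f$ are nonempty and
  irreducible of codimension $\ell(f)$, and $\Pio_f$ is smooth.
\item The $\Pio_f$ are all of the open positroid varieties. They stratify
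  $\Gr(k,n)$, and they coincide with Lusztig's strata.
\item For arbitrary $u\le w$, the image $\pi(X_u^w)$ is a positroid variety.
  Each positroid variety is $\pi(X_u^w)$ for exactly one pair $u\le w$ with $w$
  Grassmannian.
\end{enumerate}
\end{thm}

\begin{proof}
By (S2), each $V$ lies in some $\pi(\Xo_u^w)$ with $w$ Grassmannian, and so has
a frame by Lemmas \ref{lem:compatible} and \ref{lem:exist}. Hence the disjoint
sets $\Pio_f$ cover $\Gr(k,n)$, by Lemma \ref{lem:stratum}. If $V$ and $V'$ lie
in the same $\Pio_f$, then that lemma also shows that the types $(u,w)$ of
their frames both satisfy $f_{u,w}=f$. By Lemma \ref{lem:orbit} we can reindex
one frame to make the types equal. Lemma \ref{lem:transport} now gives:
\begin{equation}\label{eq:union}
\text{every $\pi(\Xo_u^w)$, and hence every $\pi(X_u^w)$, is a union of sets
$\Pio_f$.}
\end{equation}

(1) The set $\pi(\Xo_u^w)$ is nonempty by (S1). By Lemmas \ref{lem:exist} and
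\ref{lem:stratum}, $f\in\Bound(k,n)$ and $\pi(\Xo_u^w)\subseteq\Pio_f$.
Equality follows from \eqref{eq:union}. As $\pi$ is proper, taking closures
gives $\pi(X_u^w)=\Pi_f$.

(2) By Lemma \ref{lem:orbit}, $f=f_{u,w}$ with $u\le w$ and $w$ Grassmannian.
By part (1) and (S2), $\pi$ maps $\Xo_u^w$ isomorphically onto $\Pio_f$. So by
(S1), $\Pio_f$ is nonempty, smooth and irreducible of dimension
$\ell(w)-\ell(u)$, which is $k(n-k)-\ell(f)$ by Lemma \ref{lem:length}.
Irreducibility and dimension pass to the closure.

(3) The $\Pio_f$ are nonempty and cover $\Gr(k,n)$, so they are all of the open
positroid varieties. The closure of each has the form $\pi(X_u^w)$, and so is a
union of others by \eqref{eq:union}. By part (1) and Lemmas
\ref{lem:compatible} and \ref{lem:orbit}, the map $(u,w)\mapsto\pi(\Xo_u^w)$ is
a bijection from the pairs $u\le w$ with $u$ anti-Grassmannian to the open
positroid varieties.

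(4) The set $\pi(X_u^w)$ is closed, so by \eqref{eq:union} it is a finite union
of varieties $\Pi_f$. It is irreducible by (S1), so it is one of them. Next,
$\Pi_f$ determines $f$: if $\Pi_f=\Pi_{f'}$, then $\Pio_f$ and $\Pio_{f'}$ are
dense open subsets of this variety, so they meet and $f=f'$. The last assertion
now follows from part (1) and Lemma \ref{lem:orbit}.
\end{proof}

\section{Two examples}

\begin{example}
Let $V\in\Gr(2,4)$ be the row span of
$\left(\begin{smallmatrix}1&0&-1&-1\\0&1&1&1\end{smallmatrix}\right)$. Here is
a frame for $u=[1234]$ and $w=[2413]$, with the relations that it provides:
\[
\begin{array}{c|c|c|l}
i&x_i&y_i&\text{relation}\\ \hline
1&(1,0,0,0)&(0,1,-1,0)&v_2-v_3-v_5=0\\
2&(-1,1,0,0)&(0,0,0,1)&v_4+v_5-v_6=0\\
3&(1,-1,1,0)&(1,-1,1,0)&v_1-v_2+v_3=0\\
4&(0,0,1,-1)&(0,0,1,-1)&v_3-v_4=0
\end{array}
\]
Reading the first and last index of each relation, we find that $f$ sends
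$1,2,3,4$ to $3,5,4,6$. Its length is $4+0-3=1$, and $\Pi_f$ is the divisor on
which $v_3$ and $v_4$ are dependent.
\end{example}

\begin{example}
Compatibility cannot be dropped from Theorem \ref{thm:main}(1); compare
\cite[Remark 3.5]{KLS2}. For $(k,n)=(1,3)$, the image of $\Xo_{123}^{321}$ is
$\{(p_1:p_2:p_3): p_1p_3\ne0\}$. In agreement with \eqref{eq:union}, this is
the union of two open positroid varieties, distinguished by whether $p_2$
vanishes.
\end{example}

\end{document}
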